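\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathcal{R}^\perp}
\newcommand{\bt}{\bar\theta}
\newcommand{\bu}{\bar u}
\newcommand{\pf}{\noindent{\it Proof}.\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Regularity of solutions of the supercritical quasi-geostrophic
equation that are H\"older continuous at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We show that the regularity of a suitable weak
solution of the 2D quasi-geostrophic equation with dissipation
$(-\Delta)^\alpha$, $0<\alpha<1/2$, is decided by one time slice. If
$\theta(\cdot,T)\in C^\delta$ with $\delta>1-2\alpha$, or if only its high
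frequencies are small in $C^{1-2\alpha}$, then $\theta$ is smooth before and
after $T$. No critical bound is assumed at any other time. It follows that
every weak solution in $L^\infty_tB^{1-2\alpha}_{\infty,q}$, $q<\infty$, is
smooth, and that this norm grows at least like $|\log(T^*-t)|^{1/q}$ at a
blow-up time $T^*$.

\vspace{.2in}\noindent AMS (MOS) Numbers: 76D03, 35Q35

\vspace{.1in}\noindent Keywords: quasi-geostrophic equation, supercritical
dissipation, regularity criteria, blow-up of critical norms.

\section{Introduction}

This paper concerns the dissipative surface quasi-geostrophic (QG) equation
\begin{equation}\label{qg}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,
\qquad u=\Rp\theta\equiv\nabla^\perp\Lambda^{-1}\theta,\qquad x\in\R^2,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(\partial_2,-\partial_1)$ and
$\kappa>0$. The scalar $\theta$ models the boundary temperature of a rapidly
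rotating stratified fluid \cite{CMT}. The equation is invariant under
\begin{equation}\label{scale}
\theta(x,t)\mapsto r^{2\alpha-1}\theta(rx,r^{2\alpha}t),
\end{equation}
and so are the norms of $\dot C^{1-2\alpha}$,
$\dot B^{1-2\alpha}_{\infty,q}$ and $\dot H^{2-2\alpha}$.

Smooth solutions are global when $\alpha\ge\frac12$; the critical case is due
to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur
\cite{CV}. For $\alpha<\frac12$ the question is open. One has local
well-posedness in critical spaces \cite{CMZ,HK}, eventual regularity
\cite{Sil,Dab} and partial regularity \cite{CH}. Constantin and Wu \cite{CW}
proved that a weak solution in $L^\infty([t_0,t_1];C^\delta)$ with
$\delta>1-2\alpha$ is smooth on $(t_0,t_1]$. Dong and Pavlovi\'c
\cite{DP1,DP2} reached the scale invariant classes
$L^r_tC^{1-2\alpha+2\alpha/r}$, $r<\infty$, and $C_tC^{1-2\alpha}$. Dai
\cite{Dai} and Akridge and Bradshaw \cite{AB} gave criteria involving only
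the modes below a time dependent wavenumber. All of these criteria control the
solution on a time interval. Those that are scale invariant and $L^\infty$ in
time require smallness, continuity in time, or small jumps.

Here we remove the time interval from the hypothesis. There is
$\epsilon_0=\epsilon_0(\alpha)>0$ such that a suitable weak solution is smooth
on a two-sided neighborhood of any time $T>0$ at which
\begin{equation}\label{crit0}
\limsup_{j\to\infty}2^{(1-2\alpha)j}\|\Delta_j\theta(T)\|_{L^\infty}
\le\epsilon_0\kappa .
\end{equation}
The H\"older condition of \cite{CW} is needed only at the time $T$, and only
along one sequence of length scales. Suitable solutions are those that obey
the local energy inequalities. They include all vanishing viscosity limits and
all weak solutions in $L^\infty_tC^{1-2\alpha}$, so the theorem of \cite{CW}
is a special case. The new information concerns the times before $T$: a
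singularity cannot form without leaving a trace in $\theta(T)$.

Two consequences appear to be new even for $\dot H^{2-2\alpha}$. Weak
solutions bounded in $B^{1-2\alpha}_{\infty,q}$, $q<\infty$, are smooth,
whatever the size of the bound. And if a smooth solution blows up at $T^*$,
then for all $t$ close to $T^*$
$$
\|\theta(t)\|_{\dot B^{1-2\alpha}_{\infty,q}}\ge c\kappa|\log(T^*-t)|^{1/q},
\qquad
\|\theta(t)\|_{\dot H^{2-2\alpha}}\ge c\kappa|\log(T^*-t)|^{1/2}.
$$
These are counterparts of the Navier-Stokes theorems of Escauriaza, Seregin
and \v Sver\'ak \cite{ESS}, Seregin \cite{Ser} and Tao \cite{Tao}, and the
idea of reading regularity from the final profile comes from \cite{ESS}. In
those works a critical bound before the final time is essential, and the proofs
use Carleman inequalities.

Our proof uses instead the two quadratic invariants of the inviscid equation,
$\|\theta\|_{L^2}^2$ and the Hamiltonian $\|\theta\|^2_{\dot H^{-1/2}}$. As
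Fj{\o}rtoft \cite{Fj} observed for 2D flows, such a pair prevents a disturbance
from moving entirely to high frequencies, however large it is; see also the
Dirichlet quotients of \cite{CFKM}. The disturbance therefore cannot be
dissipated without a trace. We apply this principle to the difference between
$\theta$ and an approximate solution run backward from $\theta(T)$, localized
to large moving balls. Together with the De Giorgi method of \cite{CV}, it
gains a fixed factor at each dyadic scale where $\theta(T)$ is small. Weak-strong
estimates in $\dot H^{-1/2}$ were used, globally and forward in time, by
Marchand \cite{Mar}, and the underlying cancellation is studied in \cite{IM}.

We do not decide whether every weak solution in $L^\infty_tC^{1-2\alpha}$ is
smooth. Our result reduces that question to singularities whose profile
violates (\ref{crit0}).

Section \ref{sec:2} collects the function spaces and the local estimates.
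The results are stated precisely and proved in Section \ref{sec:3}.

\section{Function spaces and related tools}\label{sec:2}

From now on $0<\alpha<\frac12$, and
$$
\gamma=2\alpha,\qquad \sigma=1-2\alpha,\qquad p_*=2+1/\alpha .
$$
Replacing $\theta$ by $\kappa^{-1}\theta(x,t/\kappa)$, we take $\kappa=1$.
Constants $C,c>0$ depend only on $\alpha$ unless otherwise indicated, and
$\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

Fix a smooth radial $\varphi$ equal to $1$ for $|\xi|\le\frac12$ and to $0$ for
$|\xi|\ge1$. Let $S_j=\varphi(2^{-j}D)$ and
$\Delta_j=S_{j+1}-S_j=S_{j+1}(1-S_j)$. The norm of $\dot B^s_{p,q}$ is the
$\ell^q(\mathbb Z)$ norm of $2^{js}\|\Delta_jf\|_p$, and we abbreviate
$X^s=\dot B^s_{\infty,1}$. We apply these norms only to functions in $L^2$.
The operator $\Rp$ is bounded on $X^s$, and $\|\nabla f\|_\infty\le
C\|f\|_{X^1}$. The size of $f$ at the scale $2^{-j}$ is measured by
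\begin{equation}\label{mj}
m_j(f)=\sum_{k<j}2^k\|\Delta_kf\|_\infty+2^j\|(1-S_j)f\|_\infty .
\end{equation}
Under (\ref{scale}) with $r=2^{-i}$, the quantity $2^{-i\gamma}m_{i+j}$
becomes $m_j$. Directly from the definition,
$$
\|S_jf\|_{X^1}+2^j\sup_{k\ge j}\|\Delta_kf\|_\infty+m_{j+1}(f)\le Cm_j(f)
\le C\min\{\|f\|_{X^1},2^j\|f\|_\infty\}.
$$

We recall the transport estimates in $X^s$; compare \cite[Chapter 2]{BCD}.

\begin{prop}\label{trans}
If $\nabla\cdot b=0$, then
$\|b\cdot\nabla F\|_{X^0}\le C\|b\|_{X^0}\|F\|_{X^1}$. For $s=0,1$, smooth
solutions of $\partial_tF+b\cdot\nabla F=G$ satisfy
$$
\Big|\frac{d}{dt}\|F\|_{X^s}\Big|\le C\|b\|_{X^1}\|F\|_{X^s}+\|G\|_{X^s}.
$$
The upper bound for $\frac d{dt}\|F\|_{X^s}$ persists if $\Lambda^\gamma F$ is
added to the left side of the equation.
\end{prop}

\pf Let $b_l=\Delta_lb$ and $F_m=\Delta_mF$. The spectrum of
$b_l\cdot\nabla F_m=\nabla\cdot(b_lF_m)$ lies in a ball of radius
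$2^{\max(l,m)+2}$, and in an annulus of that size if $|l-m|\ge4$. Hence
$\|b_l\cdot\nabla F_m\|_{X^s}\le C2^{m+s\max(l,m)}\|b_l\|_\infty
\|F_m\|_\infty$, which gives the product estimate. Moreover,
$$
\sum_k2^{ks}\|[b_l\cdot\nabla,\Delta_k]F_m\|_\infty
\le C2^{l+sm}\|b_l\|_\infty\|F_m\|_\infty .
$$
For $m\le l+3$ the two terms of the commutator obey this bound separately. For
$m\ge l+4$ only $|k-m|\le2$ contribute, and the mean value theorem applies.
Sum over $l,m$ and use the maximum principle for $\Delta_kF$. \eop

We also use the classical local theory. By the Kato-Ponce inequality \cite{KP},
smooth solutions of (\ref{qg}) satisfy
\begin{equation}\label{KP}
\frac d{dt}\|\theta\|_{H^s}^2+2\|\Lambda^\alpha\theta\|_{H^s}^2
\le C_s\|\theta\|_{X^1}\|\theta\|_{H^s}^2,\qquad s\ge0 .
\end{equation}
Data in $H^s$, $s\ge3$, generate a local solution, which continues as long as
$\|\theta\|_{X^1}$ is bounded. The same holds in both time directions if
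$\Lambda^\gamma$ is replaced by the bounded operator $\Lambda^\gamma S_0$.

\medskip
We next introduce uniformly local norms. Fix $\chi\in C_c^\infty(B_2)$ with
$0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\chi_{r,y}(x)=\chi((x-y)/r)$ and
$\Lambda_r=(r^{-2}-\Delta)^{1/2}$, and set
$$
\|f\|_{p,r}=\sup_y\|f\|_{L^p(B_r(y))},\qquad
\|f\|_{H^s_{ul}}=\sup_y\|\Lambda_1^s(\chi_{1,y}f)\|_2,
$$
$$
N_R(f)=\sup_{r\ge R}\,\sup_y\ r^{-1}\|\Lambda_r^{-1/2}(\chi_{r,y}f)\|_2
=\sup_{r\ge R}\ r^{1/2}\|f(r\,\cdot)\|_{H^{-1/2}_{ul}} .
$$
A multiplier $a(D)$ has order $\mu$ if
$|\partial^\beta a(\xi)|\le C_\beta(1+|\xi|)^{\mu-|\beta|}$ for all $\beta$.

\begin{prop}\label{uloc}
Let $a(D)$ have order $\mu$ and let $\zeta\in C_c^\infty$.
\begin{enumerate}
\item[1)] The operators $a(D):H^{s+\mu}_{ul}\to H^s_{ul}$ and
$[a(D),\zeta]:H^{s+\mu-1}_{ul}\to H^s$ are bounded. If $\mu=0$ and
$1<p<\infty$, then $a(D)$ is bounded for $\|\cdot\|_{p,1}$.
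\item[2)] The operators $\Lambda_1^\gamma-\Lambda^\gamma$,
$\Lambda^\gamma S_0$ and $\nabla\Rp S_0$ are bounded on $L^p$,
$1\le p\le\infty$, and on $H^s_{ul}$.
\item[3)] We have $N_R(f)\le R^{-1/2}\|f\|_2$,
$N_R(f)\le C\|f\|_{X^{-1/2}}$ and
$$
\|\Rp\varphi(RD)f\|_\infty\le CR^{-1/2}N_R(f).
$$
\end{enumerate}
\end{prop}

\pf For 1), split $f$ into a part near the support of the cutoff and a distant
part. The classical bounds apply to the first. For the second, the kernel of
$a(D)$ is smooth and rapidly decreasing away from the origin. The operators in
2) have $L^1$ kernels, as one sees by summing their dyadic pieces. The first
bound in 3) is immediate. The second follows by scaling from
$\|f\|_{H^{-1/2}_{ul}}\le C\|\Lambda_1^{-1/2}f\|_\infty\le C\|f\|_{X^{-1/2}}$.
For the third, take $R=1$ and sum
$\|\Delta_kf\|_\infty\le C\|f(2^{-k}\cdot)\|_{H^{-1/2}_{ul}}\le
C2^{k/2}N_1(f)$ over $k<0$. \eop

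The following bound controls the flux of the Hamiltonian.

\begin{prop}\label{bil}
If $\psi\in H^1\cap W^{1,4}\cap\dot B^1_{\infty,\infty}$, $V\in H^1$ and
$i\in\{1,2\}$, then
$$
\Big|\int\Lambda\psi\,\partial_i\psi\,V\,dx\Big|\le
C\|\psi\|_{\dot B^1_{\infty,\infty}}\|\psi\|_{\dot H^{1/2}}
\|V\|_{\dot H^{1/2}} .
$$
\end{prop}

\pf By mollification we may assume that $\psi$ and $V$ are smooth. Let $\Psi$
and $W$ be their harmonic extensions to $\R^3_+$. Since
$\nabla\cdot(\partial_i\Psi\nabla\Psi)=\frac12\partial_i|\nabla\Psi|^2$, the
integral equals
$$
\int_{\R^3_+}\Big(\partial_i\Psi\,\nabla\Psi\cdot\nabla W
-\tfrac12|\nabla\Psi|^2\partial_iW\Big).
$$
Now $\|\nabla W\|_{L^2(\R^3_+)}=\|V\|_{\dot H^{1/2}}$, and the Poisson
characterization of Besov spaces gives
$$
\|\nabla\Psi\|_{L^4(\R^3_+)}^4\le C\sum_k2^{3k}\|\Delta_k\psi\|_4^4
\le C\|\psi\|_{\dot B^1_{\infty,\infty}}^2\|\psi\|_{\dot H^{1/2}}^2 .
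$$
The Cauchy-Schwarz inequality concludes the proof. \eop

We need the first De Giorgi lemma of \cite{CV} with a source term.

\begin{prop}\label{DG}
Let $0<\tau<b-a\le1$ and $g\in L^\infty(a,b;L^2)\cap L^2(a,b;\dot H^\alpha)$.
Suppose that for every $k\ge0$ both functions $g_k=(\pm g-k)_+$ satisfy
\begin{equation}\label{level}
\frac12\frac d{dt}\|g_k\|_2^2+\|g_k\|_{\dot H^\alpha}^2\le\int|\Sigma|\,g_k\,dx
\end{equation}
in distributions, and that $\|g\|_2+\|\Sigma\|_2+\|\Sigma\|_{p_*}\le A$ on
$(a,b)$. Then $\|g\|_\infty\le C_\tau A$ on $(a+\tau,b)$.
\end{prop}

\pf Take $A=1$ and let $p'=p_*/(p_*-1)$, so that $p'<1+\alpha$. Put
$k_n=H(1-2^{-n})$, $t_n=a+\tau(1-2^{-n})$ and
$$
E_n=\mathop{\rm ess\,sup}_{t>t_n}\|g_{k_n}\|_2^2
+\int_{t_n}^b\|g_{k_n}\|_{\dot H^\alpha}^2\,dt,\qquad
U_n=\int_{t_n}^b\!\!\int g_{k_n}^{2+\gamma}\,dx\,dt .
$$
By (\ref{level}), $E_0\le C$. The H\"older and Sobolev inequalities give
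$U_n\le CE_n^{1+\alpha}$. Where $g_{k_{n+1}}>0$ we have
$g_{k_n}\ge2^{-n-1}H$. So (\ref{level}) with a time cutoff yields
$$
E_{n+1}\le C_\tau^{n+1}\big(H^{-\gamma}U_n+H^{1-(2+\gamma)/p'}U_n^{1/p'}\big).
$$
The resulting recursion for $U_n$ is superlinear, and the powers of $H$ are
negative. Hence $U_n\to0$ if $H=H(\alpha,\tau)$ is large. \eop

\begin{define}\label{suit}
A weak solution on $[t_0,t_1]$ is a distributional solution of (\ref{qg}) in
$L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;\dot H^\alpha)$. We always take the
representative that is weakly continuous in $L^2$. The solution is called
suitable if it is bounded and
\begin{equation}\label{ent}
\int\big\langle\Lambda^\alpha\theta,\Lambda^\alpha[\partial_s\Phi(\cdot,t,\theta)]
\big\rangle\,dt\le
\iint(\partial_t\Phi+u\cdot\nabla_x\Phi)(x,t,\theta)\,dx\,dt
\end{equation}
for every smooth $\Phi(x,t,s)$ that is convex in $s$ and vanishes for $(x,t)$
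outside a compact subset of $\R^2\times(t_0,t_1)$.
\end{define}

For $\Phi=\phi(x,t)\eta(s)$ these are the usual local energy inequalities; a
related notion is used in \cite{CH}. Smooth solutions satisfy (\ref{ent}) with
equality. By weak continuity, a bound on a norm that holds for almost every
$t$ holds for every $t$. We use this without comment.

\begin{prop}\label{class}
1) Every vanishing viscosity limit with data in $L^2$ at time $0$ is suitable
on $[t_0,t_1]$ when $t_0>0$.

2) Every weak solution in $L^\infty(t_0,t_1;C^{\sigma})$ is suitable.
\end{prop}

\pf 1) Let $\theta^\nu$ solve (\ref{qg}) with $\nu\Delta\theta^\nu$ on the
right. By Proposition \ref{DG} with $\Sigma=0$, these functions are uniformly
bounded for $t\ge t_0$. By the Aubin-Lions lemma a subsequence converges in
$L^2_{loc}$ and almost everywhere. They satisfy (\ref{ent}) up to
$O(\sqrt\nu)$, because $\sqrt\nu\,\nabla\theta^\nu$ is bounded in $L^2_{x,t}$.
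The right side of (\ref{ent}) passes to the limit. Write the left side as a
double integral with kernel $c|x-z|^{-2-\gamma}$, and split the increment of
$\partial_s\Phi$ as
$$
[\partial_s\Phi(x,t,\theta(x))-\partial_s\Phi(x,t,\theta(z))]
+[\partial_s\Phi(x,t,\theta(z))-\partial_s\Phi(z,t,\theta(z))].
$$
The first bracket contributes a nonnegative integrand, and Fatou's lemma
applies. For the second, dominated convergence applies because $\gamma<1$.

2) Let $\theta_j=S_j\theta$ and $u_j=S_ju$. Then
$\partial_t\theta_j+u_j\cdot\nabla\theta_j+\Lambda^\gamma\theta_j
=\nabla\cdot\tau_j$ with $\tau_j=u_j\theta_j-S_j(u\theta)$. The commutator
identity of \cite{CET} gives
$\|\tau_j\|_2\le C2^{-j(1-\alpha)}\|u\|_{\dot C^\sigma}
\|\theta\|_{\dot H^\alpha}$, while
$\|\nabla\theta_j\|_{L^2_{x,t}}=o(2^{j(1-\alpha)})$. Multiply the equation by
$\partial_s\Phi(x,t,\theta_j)$ and let $j\to\infty$. The term with $\tau_j$
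vanishes. Since $\theta_j\to\theta$ in $L^2_tH^\alpha$ and
$\partial_s\Phi(x,t,\theta_j)$ converges weakly there, (\ref{ent}) holds with
equality. \eop

The last two propositions compare a suitable solution $\theta$ with a function
$\bt$ that is Lipschitz in time with values in every $H^m$. We write
$$
\bu=\Rp\bt,\qquad f=\partial_t\bt+\bu\cdot\nabla\bt+\Lambda^\gamma\bt,\qquad
w=\theta-\bt,\qquad v=\Rp w,
$$
so that
\begin{equation}\label{weq}
\partial_tw+u\cdot\nabla w+v\cdot\nabla\bt+\Lambda^\gamma w=-f .
\end{equation}
Given $r>0$, let $w^\flat=\varphi(rD)w$ and $w^\sharp=w-w^\flat$, and likewise
for $v$. An {\it $r$-path} is a solution of $\dot y=(\bu+v^\flat)(y,t)$. This
vector field is bounded, continuous, and Lipschitz in $x$, so an $r$-path
passes through every point of space-time. Along an $r$-path we put
$$
g=\chi_{r,y(t)}\,w,\qquad
L_r=\|\nabla\bt\|_\infty+\|\nabla\bu\|_\infty+r^{-1}\|w\|_\infty+r^{-\gamma}.
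$$
The field $b=\bu+v^\flat-\dot y$ is divergence free, vanishes at $y(t)$, and
satisfies $\|\nabla b\|_\infty\le CL_r$. Also $u-\dot y=b+v^\sharp$.

\begin{prop}\label{energy}
There is a function $\Sigma$ for which (\ref{level}) holds for all $k\ge0$,
\begin{equation}\label{en}
\frac12\frac d{dt}\|g\|_2^2+\|g\|_{\dot H^\alpha}^2\le\|\Sigma\|_2\|g\|_2,
\end{equation}
and, for $p=2$ and $p=p_*$,
\begin{equation}\label{src}
\|\Sigma\|_p\le CL_r\|w\|_{p,r}
+Cr^{2/p}\big(\|f\|_\infty+\|\nabla\bt\|_\infty\|v^\flat\|_\infty\big).
\end{equation}
\end{prop}

\pf By (\ref{scale}) we may take $r=1$. Write $\chi$ for $\chi_{1,y(t)}$. Use
(\ref{ent}) with $\Phi=\frac12\phi(t)(\pm\chi(s-\bt)-k)_+^2$, where
$\phi\ge0$ is a test function. This is allowed after mollifying $\Phi$, since
$\Phi$ is Lipschitz in $t$ and $\partial_s\Phi$ is Lipschitz in $(x,s)$ for
bounded $s$. We obtain
$$
\frac12\frac d{dt}\|g_k\|_2^2\pm\langle\Lambda^\gamma g,g_k\rangle
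\le\pm\int\Sigma g_k\,dx,
$$
$$
\Sigma=w\,(b+v^\sharp)\cdot\nabla\chi-\chi\,(f+v\cdot\nabla\bt)
+[\Lambda^\gamma,\chi]w .
$$
Since $\pm\langle\Lambda^\gamma g,g_k\rangle\ge\|g_k\|_{\dot H^\alpha}^2$, this
gives (\ref{level}). Adding the two inequalities with $k=0$ gives (\ref{en}).

On the support of $\chi$ we have $|b|+|w|\le CL_1$, and
$\|v^\sharp\|_{p,1}\le C\|w\|_{p,1}$ by Proposition \ref{uloc}. This bounds the
first two terms of $\Sigma$. The kernel of $[\Lambda^\gamma,\chi]$ is at most
$$
C\min\{1,|x-z|\}\,|x-z|^{-2-\gamma}\big(1_{B_2(y)}(x)+1_{B_2(y)}(z)\big).
$$
The function of $x-z$ here is integrable, so
$\|[\Lambda^\gamma,\chi]w\|_p\le C\|w\|_{p,1}$. \eop

The Hamiltonian obeys a two-sided balance. It is essential that the amplitude
of $w$ enters only through $r^{-1}\|w\|_\infty$.

\begin{prop}\label{ham}
The function $\|\Lambda_r^{-1/2}g\|_2^2$ is absolutely continuous in time, and
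$$
\Big|\frac12\frac d{dt}\|\Lambda_r^{-1/2}g\|_2^2
+\|\Lambda_r^{(\gamma-1)/2}g\|_2^2\Big|
\le Cr^2N_r(w)\big(L_rN_r(w)+N_r(f)\big).
$$
\end{prop}

\pf Take $r=1$ by scaling, and use coordinates centered at $y(t)$. Write
$N=N_1(w)$, $L=L_1\ge1$, $G=\Lambda_1^{-1}g$ and $\phi=\chi G$. Then
$\|G\|_{H^{1/2}}+\|\phi\|_{H^{1/2}}\le CN$. Since $g\in L^\infty_tL^2$ and
$\partial_tg\in L^\infty_tH^{-1}$, the function in question is absolutely
continuous. By (\ref{weq}),
$$
-\frac12\frac d{dt}\|\Lambda_1^{-1/2}g\|_2^2=I_1+I_2+I_3+I_4+I_5,
$$
where
\begin{gather*}
I_1=\langle\Lambda^\gamma w,\phi\rangle,\qquad
I_2=\langle f+v^\flat\cdot\nabla\bt,\phi\rangle,\qquad
I_3=\langle b\cdot\nabla w,\phi\rangle,\\
I_4=\langle v^\sharp\cdot\nabla(\bt+w^\flat),\phi\rangle,\qquad
I_5=\langle v^\sharp\cdot\nabla w^\sharp,\phi\rangle .
\end{gather*}
We use Proposition \ref{uloc} throughout, together with the fact that bounded
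Lipschitz functions are multipliers of $H^{\pm1/2}$.

In $\chi\Lambda^\gamma w=\Lambda_1^\gamma g+[\chi,\Lambda_1^\gamma]w
+\chi(\Lambda^\gamma-\Lambda_1^\gamma)w$, the last two terms have $H^{-1/2}$
norm at most $CN$. Therefore
$|I_1-\|\Lambda_1^{(\gamma-1)/2}g\|_2^2|\le CN^2$. Since
$\|v^\flat\|_\infty\le CN$, we also have $|I_2|\le CN(N_1(f)+LN)$.

Next,
$I_3=-\langle w\,b\cdot\nabla\chi,G\rangle-\langle\Lambda_1G,b\cdot\nabla
G\rangle$. The first term is at most $CLN^2$. The operator $\Lambda_1-1$ is
given by differences against the kernel
$\mathcal K(z)=(2\pi)^{-1}(1+|z|)e^{-|z|}|z|^{-3}$. Symmetrizing and
integrating by parts, we find
$$
\langle\Lambda_1G,b\cdot\nabla G\rangle=-\frac14\iint(G(x)-G(z))^2
(b(x)-b(z))\cdot\nabla\mathcal K(x-z)\,dx\,dz .
$$
This is at most $CL\|G\|^2_{\dot H^{1/2}}$ in absolute value. Thus
$|I_3|\le CLN^2$.

For $I_4$ and $I_5$ let $\psi=\Lambda^{-1}(1-S_0)w$. Then
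$w^\sharp=\Lambda\psi$, $v^\sharp=\nabla^\perp\psi$, and
$$
\|\psi\|_{H^{1/2}_{ul}}\le CN,\qquad
\|\psi\|_\infty+\|\psi\|_{\dot B^1_{\infty,\infty}}\le C\|w\|_\infty\le CL .
$$
We have $\phi=\chi^2\psi+\phi_1$ with
$$
\phi_1=\chi[\Lambda_1^{-1},\chi]w
+\chi^2\big(\Lambda_1^{-1}-\Lambda^{-1}(1-S_0)\big)w .
$$
The last multiplier has order $-3$, so $\|\phi_1\|_{H^{3/2}}\le CN$. Because
$v^\sharp\cdot\nabla\psi=0$,
$$
v^\sharp\cdot\nabla\phi=v^\sharp\cdot V,\qquad
V=\psi\nabla\chi^2+\nabla\phi_1,\qquad \|V\|_{H^{1/2}}\le CN,
$$
and $V$ is supported in $B_2$. The function
$\tilde\theta=\bt+w^\flat$ has Lipschitz constant at most $CL$. Hence
$$
|I_4|=|\langle v^\sharp,(\tilde\theta-\tilde\theta(0))V\rangle|\le CLN^2 .
$$
Finally, take $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Then
$$
I_5=-\int\Lambda(\zeta\psi)\,\nabla^\perp(\zeta\psi)\cdot V\,dx
-\int\Lambda((1-\zeta)\psi)\,\nabla^\perp(\zeta\psi)\cdot V\,dx .
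$$
The first integral is at most $CLN^2$ by Proposition \ref{bil}, which applies
because $w\in L^2\cap L^\infty$. So is the second, since the $C^1(B_2)$ norm of
$\Lambda((1-\zeta)\psi)$ is at most $C\|\psi\|_\infty$. \eop

\section{The main theorem and its proof}\label{sec:3}

We call $T$ a {\it regular time} if, on a neighborhood of $T$ in $[t_0,t_1]$,
$\theta$ is a smooth function of time with values in every $H^m$. Let
$$
\omega_T(h)=\sup_{|z|\le h}\|\theta(\cdot+z,T)-\theta(\cdot,T)\|_\infty .
$$

\begin{thm}\label{main}
Let $0<\alpha<\frac12$. There is $\epsilon_0=\epsilon_0(\alpha)>0$ with the
following property. Let $\theta$ be a suitable weak solution on $[t_0,t_1]$ and
let $t_0<T\le t_1$. Then $T$ is a regular time if either
\begin{equation}\label{ca}
\limsup_{j\to\infty}2^{(1-2\alpha)j}\|\Delta_j\theta(T)\|_\infty\le\epsilon_0,
\end{equation}
or
\begin{equation}\label{cb}
\liminf_{h\to0}h^{-\delta}\omega_T(h)<\infty\quad
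\mbox{for some $\delta>1-2\alpha$}.
\end{equation}
\end{thm}

Each condition is also necessary for $T$ to be regular.

\begin{cor}\label{ess}
A weak solution in $L^\infty(t_0,t_1;C^{1-2\alpha})$ is regular at every
$T\in(t_0,t_1]$ at which (\ref{ca}) holds. In particular, a weak solution in
$L^\infty(t_0,t_1;\dot B^{1-2\alpha}_{\infty,q})$ with $q<\infty$ belongs to
$C^\infty(\R^2\times(t_0,t_1])$.
\end{cor}

\begin{cor}\label{rate}
Suppose that the solution with data in $H^3$ has a finite maximal time of
existence $T^*$. Then, for $1\le q<\infty$,
$$
\liminf_{t\uparrow T^*}
\frac{\|\theta(t)\|_{\dot B^{1-2\alpha}_{\infty,q}}}{|\log(T^*-t)|^{1/q}}\ge c,
\qquad
\liminf_{t\uparrow T^*}
\frac{\|\theta(t)\|_{\dot H^{2-2\alpha}}}{|\log(T^*-t)|^{1/2}}\ge c,
$$
where $c=c(\alpha)>0$.
\end{cor}

These results follow from a quantitative statement, in which smallness is
required only on a positive proportion of the dyadic scales.

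\begin{thm}\label{quant}
For every $\nu\in(0,1]$ there is $\epsilon=\epsilon(\alpha,\nu)>0$ with the
following property. Let $\theta$ be suitable on $[t_0,t_1]$, with
$\|\theta(t)\|_2+\|\theta(t)\|_\infty\le M$, and let $t_0<T\le t_1$. Suppose
that
\begin{equation}\label{dens}
\#\{1\le j\le n:\ m_j(\theta(T))\le\epsilon\,2^{j\gamma}\}\ge\nu n
\end{equation}
for one integer $n\ge n_0$, where $n_0$ depends only on $\alpha$, $\nu$, $M$
and a lower bound for $T-t_0$. Then every $t\in[t_0,t_1]$ with
$|t-T|\le c2^{-n\gamma}$ is a regular time, and
$\|\theta(t)\|_{X^1}\le2^{(n+1)\gamma}$ for such $t$. Here $c=c(\alpha)$.
\end{thm}

The proof rests on two propositions. The first is an $\epsilon$-regularity
statement at one scale; see \cite{Sil,CH} for results of this type. We fix
$\tau=(1-2^{-\gamma})/2$, so that $-1+2\tau=-2^{-\gamma}$.

\begin{prop}\label{eps}
There is $\epsilon_1>0$ such that the following holds. Let $\theta$ be suitable
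on $[-1,t_1]$, $t_1\ge0$, with $m_0(\theta(t))\le\epsilon_1$ for $-1\le t\le0$.
Then $\theta$ is smooth with values in every $H^m$, and
$\|\theta(t)\|_{X^1}\le1$, for $-\tau<t\le\min\{1,t_1\}$.
\end{prop}

\pf {\it Step 1.} For $n\ge1$ let $P$ and $Q$ be the suprema over $[-1,0]$ of
the first and the second term of $m_n(\theta(t))$ in (\ref{mj}). We claim that
if $P+Q\le1$, then
\begin{equation}\label{fstep}
2^n\|(1-S_n)\theta(t)\|_\infty\le C2^{-cn}Q+C(P+Q)^2,\qquad
-2^{-\gamma}\le t\le0,
\end{equation}
with constants independent of $n$.

Take $\bt=S_n\theta$ and $r=1$. Then $w=(1-S_n)\theta$, $v^\flat=0$ and
$L_1\le C$. At any point $x_0$,
$$
f(x_0)=-\big[\nabla\cdot S_n\big((u-\bu(x_0))(\theta-\bt(x_0))\big)\big](x_0).
$$
Consider a ball of radius $2^{-n}$ at distance $d$ from $x_0$. The root mean
squares of both factors on this ball are at most $C(2^{-n}+d)(P+Q)$. Here we
apply Proposition \ref{uloc}, rescaled, to $v=\Rp(1-S_{n-1})w$. It follows that
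$$
\|f\|_\infty\le C2^{-n}(P+Q)^2 .
$$
Let $B=2^{-n}Q+\sup_t\|f\|_\infty$. Along any $1$-path we have
$\|g\|_2+\|\Sigma\|_2\le CB$ and
$\|\Lambda_1^{-1/2}g\|_2\le C\|w\|_{X^{-1/2}}\le C2^{-n/2}B$. Splitting the
frequencies at $\lambda=2^{n/2}$ gives
$$
\lambda^\gamma\|g\|_2^2\le\|g\|_{\dot H^\alpha}^2
+2\lambda^{1+\gamma}\|\Lambda_1^{-1/2}g\|_2^2\le\|g\|_{\dot H^\alpha}^2+CB^2 .
$$
By (\ref{en}), $\frac d{dt}\|g\|_2^2+2\lambda^\gamma\|g\|_2^2\le CB^2$. Thus
$\|g\|_2^2\le C\lambda^{-\gamma}B^2$ on $[-1+\tau,0]$. The path is arbitrary
and $\|w\|_\infty\le B$, so $\|w\|_{2,1}+\|w\|_{p_*,1}\le C2^{-cn}B$ on this
interval. Now (\ref{src}) and Proposition \ref{DG} give
$\|g\|_\infty\le C2^{-cn}B+C\sup_t\|f\|_\infty$ on $[-2^{-\gamma},0]$. This is
(\ref{fstep}).

{\it Step 2.} Fix $T'\in[-2\tau,0]$. For $i\ge1$ let $P_i$ and $Q_i$ be the
suprema of the two terms of $m_{n+i}(\theta(t))$ over $[T'-2^{-i\gamma},T']$,
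and let $\mu_i=P_i+Q_i$. Both $\Delta_j$ and $1-S_{j+1}$ are obtained from
$1-S_j$ by composing with operators that are bounded on $L^\infty$ uniformly in
$j$. So (\ref{fstep}), rescaled, gives
$$
\mu_{i+1}\le P_i+C2^{-cn}Q_i+C2^{-i\gamma}\mu_i^2
$$
as long as $\mu_i\le1$. Fix $n$ with $C2^{-cn}\le1$. Then
$\mu_{i+1}\le\mu_i(1+C2^{-i\gamma}\mu_i)$ and $\mu_1\le C\epsilon_1$. If
$\epsilon_1$ is small, induction gives $\mu_i\le2\mu_1$ for all $i$. Therefore
$\|\theta(T')\|_{X^1}\le C\epsilon_1$.

{\it Step 3.} On $[-2\tau,0]$ we now have $\partial_t\theta\in
L^2_tH^{-\alpha}$, so $\theta$ is strongly continuous in $L^2$ there. Let
$\Theta_k$ be the smooth solution with $\Theta_k(-\tau)=S_k\theta(-\tau)$. By
Proposition \ref{trans} it exists up to time $1$, with
$\|\Theta_k\|_{X^1}\le1$, if $\epsilon_1$ is small.

Apply Proposition \ref{energy} with $\bt=\Theta_k$, so that $f=0$. Bernstein's
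inequality gives $r\|v^\flat\|_\infty\le C\|w\|_2$, and hence
$\|\Sigma\|_2\le C\|w\|_2$ for large $r$. Letting $r\to\infty$ in (\ref{en}),
with paths starting at the origin, we obtain
$\frac d{dt}\|w\|_2^2\le C\|w\|_2^2$. Consequently $\Theta_k(t)\to\theta(t)$ in
$L^2$, and $\|\theta(t)\|_{X^1}\le1$. Using (\ref{KP}) successively with
$s=0,\alpha,2\alpha,\dots$ bounds $\Theta_k$ in every $H^m$, uniformly in $k$
and locally uniformly in $t>-\tau$. These bounds pass to $\theta$, and the
equation gives the regularity in time. \eop

The second proposition carries information backward in time. The size $Z$ of
the disturbance is arbitrary.

\begin{prop}\label{back}
For every $\rho\in(0,1)$ there is $K=K(\alpha,\rho)\ge1$ such that the
following holds. Let $\theta$ be suitable on $[-1,0]$ and let $\bt,f,w$ be as
in (\ref{weq}). Assume that on $[-1,0]$
\begin{equation}\label{floor}
\|\nabla\bt\|_\infty+\|\nabla\bu\|_\infty+\|f\|_\infty+\|f\|_{X^{-1/2}}
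+\|w(0)\|_{X^{-1/2}}\le K^{-2},
\end{equation}
and that for some constants $R$ and $Z$
\begin{equation}\label{adm}
K\le R\le KZ,\qquad\|w\|_\infty\le R/K,\qquad\|w\|_{2,R}\le Z .
\end{equation}
Then $\|w\|_\infty+\|w\|_{2,R}\le\rho^2Z$ on $[-2^{-\gamma},0]$.
\end{prop}

\pf Let $D=Z/R\ge1/K$. For $r\ge R$ we have $L_r\le3K^{-\gamma}$, and
$\|w\|_{2,2r}\le CrD$ by covering with balls of radius $R$. By (\ref{floor})
and Proposition \ref{uloc},
\begin{equation}\label{smallN}
N_R(f)+N_R(w(0))\le CD/K .
\end{equation}

We first bound $N(t)=N_R(w(t))$, which is finite and bounded because
$w\in L^\infty_tL^2$. Along an $r$-path with $r\ge R$,
$$
\|\Lambda_r^{(\gamma-1)/2}g\|_2^2\le\|\Lambda_r^{-1/2}g\|_2^2+\|g\|_2^2
\le Cr^2(N^2+D^2).
$$
Integrate Proposition \ref{ham} from $t$ to $0$, divide by $r^2$, and take the
supremum over all paths and all $r\ge R$. This gives
$N(t)^2\le CD^2+C\int_t^0N^2\,ds$, so $N\le CD$ on $[-1,0]$.

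Now fix an $R$-path. We have $\|v^\flat\|_\infty\le CD$. Since
$\|w\|_\infty\le Z$, we also have $\|w\|_{p_*,R}\le Z$. Thus (\ref{src}) gives
\begin{equation}\label{smallS}
\|\Sigma\|_2+\|\Sigma\|_{p_*}\le CK^{-\gamma}Z+CRK^{-2}(1+D)\le CK^{-\gamma}Z .
\end{equation}
Let $e$, $h$, $d_1$, $d_0$ denote $Z^{-2}\langle\Lambda_R^sg,g\rangle$ for
$s=0$, $-1$, $\gamma$, $\gamma-1$, respectively. Note that
$\Lambda_R^\gamma\le\Lambda^\gamma+R^{-\gamma}$. By (\ref{en}), Proposition
\ref{ham}, (\ref{smallN}) and (\ref{smallS}), with $\eta=CK^{-\gamma}$,
\begin{equation}\label{two}
e\le C,\qquad e'+2d_1\le\eta,\qquad|h'+2d_0|\le\eta,\qquad h(0)\le\eta .
\end{equation}

Let $\lambda\ge1$ and $F=e-\lambda h$. For every $a>0$,
$$
(a^\gamma-\lambda^\gamma)(1-\lambda/a)\ge0,\qquad
a^\gamma\le\lambda^\gamma+\gamma\lambda^{\gamma-1}(a-\lambda).
$$
Taking for $a$ the symbol of $\Lambda_R$, we deduce
$$
d_1-\lambda d_0\ge\lambda^\gamma F,\qquad
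d_0\le\lambda^\gamma h+\gamma\lambda^{\gamma-1}F .
$$
The first inequality and (\ref{two}) give
$F'+2\lambda^\gamma F\le(1+\lambda)\eta$. Integrating forward from $t=-1$,
$$
F(t)\le C\exp(-2\lambda^\gamma(t+1))+C_\lambda\eta .
$$
The second gives $-h'\le2\lambda^\gamma h+2\gamma\lambda^{\gamma-1}F+\eta$.
Integrating backward from $t=0$,
$$
h(t)\le C\lambda^{\gamma-1}\exp(-2\lambda^\gamma(t+1))+C_\lambda\eta .
$$
Therefore
$$
e=F+\lambda h\le C\lambda^\gamma\exp(-2\tau\lambda^\gamma)+C_\lambda K^{-\gamma}
\quad\mbox{on }[-1+\tau,0].
$$
This is as small as we wish if we choose first $\lambda$ and then $K$ large. By
(\ref{smallS}) and Proposition \ref{DG}, we can thus arrange that
$\|g\|_2+\|g\|_\infty\le\frac12\rho^2Z$ on $[-2^{-\gamma},0]$. Since an
$R$-path passes through every point, the proposition follows. \eop

\noindent{\it Proof of Theorem \ref{quant}}.\quad
Fix $\rho\le8^{-2/\nu}$, small also compared with $\epsilon_1$. Take $K$ from
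Proposition \ref{back}, and then $\epsilon$ small in terms of $\alpha$, $\rho$
and $K$. Call $j\in\{1,\dots,n\}$ {\it good} if
$m_j(\theta(T))\le\epsilon2^{j\gamma}$ and $2^{-j\gamma}\le T-t_0$. If $n_0$ is
large, there are at least $\nu n/2$ good indices. For a good $j$ put
$$
\theta_j(x,t)=2^{j\sigma}\theta(2^{-j}x,T+2^{-j\gamma}t).
$$
This is a suitable solution on $[-1,0]$, and $m_0(\theta_j(0))\le\epsilon$.

{\it Step 1: the comparison functions.} Let $\bt_j$ solve, backward in time,
\begin{equation}\label{app}
\partial_t\bt_j+\bu_j\cdot\nabla\bt_j+\Lambda^\gamma S_0\bt_j=0,\qquad
\bt_j(0)=S_0\theta_j(0),
\end{equation}
where $\bu_j=\Rp\bt_j$. By Proposition \ref{trans},
$|\frac d{dt}\|\bt_j\|_{X^1}|\le C\|\bt_j\|_{X^1}(1+\|\bt_j\|_{X^1})$. So the
solution exists on $[-1,0]$, and
$$
\|\bt_j\|_{X^1}\le C\epsilon,\qquad
\|\bt_j\|_p\le C\|\theta_j(0)\|_p\quad(p=2,\infty).
$$
Let $w_j=\theta_j-\bt_j$. The residual is $f=\Lambda^\gamma(1-S_0)\bt_j$, and
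$w_j(0)=(1-S_0)\theta_j(0)$. Neither has frequencies below $\frac12$. The left
side of (\ref{floor}) is therefore at most $C\epsilon$, and (\ref{floor})
holds.

{\it Step 2: changing scale.} Let $i<j$ be good, $l=j-i$ and $\mu=2^l$. The
function $\Theta(x,t)=\mu^\sigma\bt_i(x/\mu,\mu^{-\gamma}t)$ solves (\ref{app})
with $S_{-l}$ in place of $S_0$, and $\|\Theta\|_{X^1}\le
C\epsilon\mu^{-\gamma}$. The difference $d=\bt_j-\Theta$ satisfies
$$
\partial_td+\bu_j\cdot\nabla d=-\Rp d\cdot\nabla\Theta-\Lambda^\gamma S_0d
-\Lambda^\gamma(S_0-S_{-l})\Theta .
$$
The last term has $X^0$ norm at most
$C\mu^\sigma\|\Theta\|_{X^1}\le C\epsilon\mu^\sigma$. Also
$d(0)=\sum_{-l\le k<0}\Delta_k\theta_j(0)$. Since $i$ is good, each of these
$l$ blocks is bounded by $C\epsilon\mu^\sigma$. Proposition \ref{trans} and
Gronwall's inequality give $\|d\|_{X^0}\le C\epsilon l\mu^\sigma$ on $[-1,0]$.
In other words,
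\begin{equation}\label{chg}
|w_j(x,t)-\mu^\sigma w_i(x/\mu,\mu^{-\gamma}t)|\le C\epsilon l\mu^\sigma,
\qquad-1\le t\le0 .
\end{equation}

{\it Step 3: the iteration.} Call $(R,Z)$ {\it admissible at $j$} if $w_j$
satisfies (\ref{adm}) on $[-1,0]$. For every good $j$ we have
$\|w_j\|_2+\|w_j\|_\infty\le CM4^j$. So at the first good index $j$ the pair
$(KZ,Z)$ is admissible, with $Z=C(1+M)4^j$.

Suppose that $(R,Z)$ is admissible at $i$ and that $\rho Z>1$. Put $Z'=\rho Z$
and $R'=\min\{R,KZ'\}$. Then $K\le R'\le KZ'$. By (\ref{adm}) and Proposition
\ref{back},
$$
\|w_i\|_\infty\le R'/K,\qquad\|w_i\|_{2,R'}\le Z'\qquad
\mbox{on }[-2^{-\gamma},0].
$$
Let $j$ be the next good index, if there is one. By (\ref{chg}), on $[-1,0]$,
$$
\|w_j\|_\infty\le\mu^\sigma(1+C\epsilon l)R'/K,\qquad
\|w_j\|_{2,\mu R'}\le\mu^{1+\sigma}(1+C\epsilon Kl)Z' .
$$
For small $\epsilon$ we have $1+C\epsilon Kl\le2^{l\gamma}=\mu^\gamma$ for all
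$l\ge1$. Hence $(\mu R',\mu^2\rho Z)$ is admissible at $j$.

Thus each dyadic scale multiplies $Z$ by $4$, and each good scale multiplies it
by $\rho$ as well. If $\rho Z>1$ held at every good index, then at the last one
$$
1<C(1+M)4^n\rho^{\nu n/2}\le C(1+M)2^{-n},
$$
which is false for large $n_0$. So there are a good $j$ and a pair admissible
at $j$ with $\rho Z\le1$.

{\it Step 4: conclusion.} For this $j$, Proposition \ref{back} gives
$\|w_j\|_\infty\le\rho$ on $[-2^{-\gamma},0]$. On that interval
$$
m_1(\theta_j)\le C\|\bt_j\|_{X^1}+C\|w_j\|_\infty\le C(\epsilon+\rho)
\le\epsilon_1 .
$$
After one more rescaling by the factor $2$, Proposition \ref{eps} applies. It
shows that $\theta$ is regular, with $\|\theta(t)\|_{X^1}\le2^{(j+1)\gamma}$,
for $t\in[t_0,t_1]$ with $|t-T|<\tau2^{-(j+1)\gamma}$. Since $j\le n$, the
theorem is proved. \eop

\noindent{\it Proof of Theorem \ref{main}}.\quad
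Put $b_k=2^{k\sigma}\|\Delta_k\theta(T)\|_\infty$. By (\ref{mj}),
\begin{equation}\label{conv}
2^{-j\gamma}m_j(\theta(T))\le\sum_{k<j}2^{(k-j)\gamma}b_k
+\sum_{k\ge j}2^{(j-k)\sigma}b_k .
\end{equation}
The $b_k$ are bounded as $k\to-\infty$. So (\ref{ca}) implies that the upper
limit of the left side is at most $C\epsilon_0$. Choose $\epsilon_0$ with
$C\epsilon_0<\epsilon(\alpha,\frac12)$. Then (\ref{dens}) holds with
$\nu=\frac12$ for all large $n$, and $T$ is regular.

Now assume (\ref{cb}). We may suppose $\delta<1$. There are a constant $A$ and
arbitrarily large $n$ with $\omega_T(2^{-n})\le A2^{-n\delta}$. For $k\le n$,
the subadditivity of $\omega_T$ gives
$$
\|\Delta_k\theta(T)\|_\infty+\|(1-S_k)\theta(T)\|_\infty
\le C\omega_T(2^{-k})\le CA2^{-k}2^{n(1-\delta)} .
$$
Hence $m_j(\theta(T))\le CM+CAn2^{n(1-\delta)}$ for $1\le j\le n$. Since
$1-\delta<\gamma$, we can pick $\nu>0$ with $(1-\nu)\gamma>1-\delta$. If $n$ is
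large, every $j$ in $[(1-\nu)n,n]$ then satisfies
$m_j(\theta(T))\le\epsilon(\alpha,\nu)2^{j\gamma}$, and Theorem \ref{quant}
applies. \eop

\noindent{\it Proof of Corollary \ref{ess}}.\quad
The solution is suitable by Proposition \ref{class}, so Theorem \ref{main}
applies. For the second assertion, note that
$L^2\cap\dot B^\sigma_{\infty,q}\subset C^\sigma$. By weak continuity and
Fatou's lemma, $\theta(T)\in\dot B^\sigma_{\infty,q}$ for every $T$. Since
$q<\infty$, the upper limit in (\ref{ca}) is zero. \eop

\noindent{\it Proof of Corollary \ref{rate}}.\quad
The solution is suitable on $[0,T^*]$, and
$M=\|\theta(0)\|_2+\|\theta(0)\|_\infty$ is a valid bound by the maximum
principle. For $T$ close to $T^*$, let $n$ be the largest integer with
$c2^{-n\gamma}\ge T^*-T$, where $c$ is the constant of Theorem \ref{quant}.
Then $n\ge n_0$ and $n\ge|\log(T^*-T)|$.

Condition (\ref{dens}) must fail for $\nu=\frac12$. Otherwise
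$\|\theta\|_{X^1}$ would be bounded up to $T^*$, and the solution would
continue. So the left side of (\ref{conv}) exceeds $\epsilon(\alpha,\frac12)$
for at least $n/2$ values of $j$. By Young's inequality for sequences,
$$
\epsilon(\alpha,\tfrac12)\,(n/2)^{1/q}\le C\|(b_k)\|_{\ell^q}
=C\|\theta(T)\|_{\dot B^\sigma_{\infty,q}} .
$$
This is the first bound. The second follows from the embedding
$\dot H^{2-2\alpha}\subset\dot B^{\sigma}_{\infty,2}$. \eop

\end{document}
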